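\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{openprob}[thm]{Open problem}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\textup{(\alph{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\R}{\mathbf{R}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Om}{\Omega}
\newcommand{\Omh}{\widehat{\Omega}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\bdy}{\partial}
\newcommand{\setm}{\setminus}
\newcommand{\cl}{\overline}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Regular and irregular points on the Martin boundary\\
of bounded domains}
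\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract.}
We show that Kellogg's theorem fails on the Martin boundary of bounded
Euclidean domains, and determine how badly. For $n\ge3$ we construct a
bounded domain in $\R^n$, regular for the classical Dirichlet problem,
whose Martin boundary has no regular point. In the plane, almost every
Martin boundary point can be irregular, but regular points always exist.
We also show that the Martin compactification can always be refined to a
metrizable compactification which is regular almost everywhere and still
represents all positive harmonic functions.}

\bigskip
\noindent{\small\emph{Key words and phrases}:
Brownian motion, compactification, Dirichlet problem, harmonic measure,
Kellogg property, Martin boundary, regular boundary point.}

\medskip
\noindent{\small Mathematics Subject Classification (2020):
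Primary: 31C35; Secondary: 31A25, 31B25, 60J45, 60J50.}

\section{Introduction}

Let $\Om\subset\R^n$, $n\ge2$, be a bounded domain. The harmonic function
which the Perron method assigns to continuous data on $\bdy\Om$ need not
tend to these data at every boundary point. Kellogg's theorem says that the
exceptional points form a polar set, so that in particular they carry no
harmonic measure.

For the representation of harmonic functions, the Euclidean boundary has to
be replaced by the boundary $\Delta$ introduced by Martin~\cite{Martin}.
Every $f\in C(\Delta)$ is resolutive, by Brelot~\cite{Brelot}, and its
Perron solution is
\[
   Hf(y)=\int_\Delta f\,d\om_y,\quad y\in\Om,
\]
where $\om_y$ is the harmonic measure on $\Delta$. A point $\xi\in\Delta$ is
\emph{regular} if $Hf(y)\to f(\xi)$ as $y\to\xi$, for all $f\in C(\Delta)$,
that is, if $\om_y$ tends weakly to the Dirac measure $\de_\xi$. Otherwise it
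is \emph{irregular}. The question whether almost every point of $\Delta$ is
regular goes back to the work of Brelot~\cite{Brelot} and
Na\"{\i}m~\cite{Naim}.

All points of $\Delta$ are regular for simply connected plane domains, by
the Riemann mapping theorem, and for Lipschitz domains, by
Hunt--Wheeden~\cite{HW}. For a wide class of self-adjoint Markov processes,
Shur~\cite{Shur70} proved that almost every point is regular in a weaker
sense, and in the above sense if the process is continuous and $\Delta$ is
countable. In \cite{Shur72} and~\cite{Shur73} he gave a negative answer in
general, by constructing Martin compacta in which an atom of the harmonic
measure is irregular. (We rely here on the titles and abstracts of these
three papers.) An atom corresponds to a bounded minimal harmonic function.
Since points are polar, a bounded domain has no such function, and so
examples of this kind leave the question open for bounded domains. We know
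of no later answer, nor of any result deciding whether $\Delta$ must contain
a regular point at all. Regularity for other compactifications has been
studied by Ikegami~\cite{Ikegami} and Bj\"orn~\cite{Bjorn}; the latter paper
includes examples where the Kellogg property fails.

We settle both questions for bounded domains in all dimensions. In space,
the position of $y$ near $\Delta$ may give no information whatsoever about
$\om_y$.

\begin{thm}\label{thm-space}
Let $n\ge3$. There is a bounded domain $\Om\subset\R^n$, regular for the
classical Dirichlet problem, such that for all $\xi,\eta\in\Delta$ one can
find $y_j\in\Om$ with
\[
   y_j\to\xi \quad\text{and}\quad \om_{y_j}\to\de_\eta .
\]
Consequently, no point of $\Delta$ is regular, and if $f\in C(\Delta)$ is
nonconstant, then $Hf$ does not have a limit at any point of $\Delta$.
\end{thm}

The Green function of this domain tends to zero at every point of $\Delta$,
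so Bouligand's criterion fails everywhere on $\Delta$. The plane behaves
differently.

\begin{thm}\label{thm-plane}
Let $n=2$.
\begin{enumerate}
\item\label{plane-a}
There is a bounded domain, regular for the classical Dirichlet problem, such
that almost every point of $\Delta$ is irregular.
\item\label{plane-b}
For every bounded domain, $\Delta$ contains a regular point.
\end{enumerate}
\end{thm}

One may ask if a better boundary is available. Loeb~\cite{Loeb80}
constructed a metrizable boundary which is regular almost everywhere, but
which supports representing measures only for a subclass of the positive
harmonic functions. In~\cite{Loeb10} he raised the problem of finding a
boundary which supports all of them. Our last result provides such a
boundary, although not through the nonstandard construction considered by
Loeb. Here $K$ is the Martin kernel and $\Delta_1$ the set of minimal points.

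\begin{thm}\label{thm-repair}
Every bounded domain $\Om\subset\R^n$, $n\ge2$, has a metrizable resolutive
compactification $\Om^*$, with a continuous projection $\pi$ onto the Martin
compactification and a Borel map $\iota:\Delta_1\to\Om^*\setm\Om$, such that
$\pi\circ\iota=\mathrm{id}$ and the following hold.
\begin{enumerate}
\item\label{repair-a}
For every $\xi\in\Delta_1$, Brownian motion conditioned by $K(\,\cdot\,,\xi)$
converges almost surely to $\iota(\xi)$ in $\Om^*$. Every positive harmonic
function equals $\int K(\,\cdot\,,\pi(\zeta))\,d\mu(\zeta)$ for a unique
measure $\mu$ carried by $\iota(\Delta_1)$.
\item\label{repair-b}
Almost every point of $\Om^*\setm\Om$, with respect to harmonic measure, is
regular.
\end{enumerate}
\end{thm}

The examples rest on the following effect. Attach to a domain a chamber with
two small entrances, at $\xi$ and at $\eta$, and divide it by a finely
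perforated wall. If $y$ lies just on the $\xi$-side of the wall, then a
Brownian path from $y$ which manages to reach the main part of the domain
does so through $\xi$. Hence $y$ is close to $\xi$ in the Martin topology. A
typical path, however, is absorbed by the wall, and from the wall both
entrances can be reached. For suitable sizes of the entrances, the wall is
therefore close to $\eta$. Narrow passages are a classical device in examples
of Martin boundaries, cf.\ Martin~\cite{Martin}, Ancona~\cite{Ancona79} and
Salisbury~\cite{Salisbury}.

Section~\ref{sect-prelim} contains the background. The wall and the chamber
are treated in Sections~\ref{sect-wall} and~\ref{sect-chamber}, and in
Section~\ref{sect-examples} we iterate the construction to obtain
Theorems~\ref{thm-space} and~\ref{thm-plane}\,\ref{plane-a}.
Sections~\ref{sect-plane} and~\ref{sect-repair}, which only depend on
Section~\ref{sect-prelim}, are devoted to
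Theorems~\ref{thm-plane}\,\ref{plane-b} and~\ref{thm-repair}, respectively.

\section{Martin kernels and harmonic measure}
\label{sect-prelim}

The facts in this section can be found in Armitage--Gardiner~\cite{AG} and
Doob~\cite{Doob}. Let $B=B(0,1)$ and $2B=B(0,2)$.

\medskip
\emph{From now on $n\ge2$, and every domain whose Martin boundary is
considered is bounded and contains $\cl{2B}$.}
\medskip

This is no restriction, by translation and scaling. For such a domain $\Om$,
let $G_\Om$ be the Green function, extended by zero, and put
\[
  g_\Om=G_\Om(0,\cdot\,)\quad\text{and}\quad
  K_\Om(x,y)=\frac{G_\Om(x,y)}{g_\Om(y)}.
\]
We omit the index when the domain is clear. The \emph{Martin
compactification} $\Omh=\Om\cup\Delta$ is the metrizable compactification on
which the functions $K(x,\cdot\,)$ extend continuously and separate the
points of $\Delta$. Each positive harmonic function $h$ with $h(0)=1$ equals
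$\int K(\,\cdot\,,\xi)\,d\mu(\xi)$ for a unique probability measure $\mu$ on
$\Delta_1$.

To compare different domains, we map all of them into one Hilbert space. Let
\[
   k_\Om(y)=K_\Om(\,\cdot\,,y)|_B\in L^2(B),\quad y\in\Omh\setm\cl{2B},
\]
and let $\|\cdot\|$ be the norm of $L^2(B)$. By Harnack's inequality, the
functions $k_\Om(y)$ are bounded by a constant depending only on $n$, and
thus $\|k_\Om(y)\|\le A=A(n)$. The map $k_\Om$ is continuous. Since harmonic
functions are real analytic, it is injective on $\Delta$, and hence a
homeomorphism of $\Delta$ onto its image.

Let $X_t$ be Brownian motion, with law $\PP_y$ when started at $y$, and let
$\tau_\Om$ be its exit time from $\Om$. As $t\nearrow\tau_\Om$, the path
converges almost surely in $\Omh$ to a point $X_*\in\Delta_1$, whose
distribution under $\PP_y$ is $\om_y$. We write $\om=\om_0$; all the measures
$\om_y$ have the same null sets. The regular points form a $G_\de$ set.

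We need two results for Lipschitz domains $D$. The first is the
\emph{boundary Harnack principle} of Ancona~\cite{Ancona78},
Dahlberg~\cite{Dahlberg} and Wu~\cite{Wu}. If $V$ is open, $F\subset V$ is
compact and $x_0\in D$, then there is $C$ such that
\[
   \frac{u(x)}{v(x)}\le C\frac{u(x_0)}{v(x_0)},\quad x\in F\cap D,
\]
for all positive harmonic functions $u$ and $v$ in $D$ which vanish
continuously on $V\cap\bdy D$. The second, due to Hunt--Wheeden~\cite{HW},
is that the Martin compactification of $D$ is its Euclidean closure. Thus
$k_D$ is continuous on $\cl D\setm\cl{2B}$ and injective on $\bdy D$.

\section{A perforated wall}
\label{sect-wall}

For an integer $m\ge1$, let
\[
  \Sigma_m=\bigcup_{|j|<m}
  \bigl\{x\in\R^n: x_1^2+(x_2-j/m)^2\le(4m)^{-2}\bigr\}.
\]
This is a row of discs if $n=2$, and a row of parallel rods if $n\ge3$. Put
\[
  Z_m=\bigl((-2,2)\times(-1,1)^{n-1}\bigr)\setm\Sigma_m
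  \quad\text{and}\quad F_i=\{x\in Z_m:x_1=i\},\ i=0,\pm1.
\]

\begin{lem}\label{lem-wall}
Let $0<\de<1$. There are $m$ and $y\in Z_m$ with the following properties.
\begin{enumerate}
\item\label{wall-a}
Brownian motion from $y$ exits $Z_m$ on $\Sigma_m$ with probability at least
$1-\de$.
\item\label{wall-b}
Let $u$ and $v$ be positive harmonic functions in $Z_m$ which vanish
continuously on $\bdy Z_m\cap\{|x_1|<2\}$, and assume that
\begin{equation}\label{eq-sides}
  u\le\sup_{F_0}u \ \text{ where } x_1\le0
  \quad\text{and}\quad
  v\le\sup_{F_0}v \ \text{ where } x_1\ge0.
\end{equation}
Then
\[
  \frac{v(x)}{u(x)}\ge\frac1{\de^2}\,\frac{v(y)}{u(y)}
  \quad\text{for all } x\in Z_m \text{ with } \dist(x,\Sigma_m)<\frac1{8m}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The constants $c$ and $C$ below depend only on $n$. Let
$S=\Sigma_m\cup\{|x_2|\ge1\}$. If $x_1=0$ and $r\ge4/m$, then $S\cap B(x,r)$
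contains a subset of the hyperplane $\{x_1=0\}$ of $(n-1)$-dimensional measure
at least $cr^{n-1}$. Hence Brownian motion started on $\bdy B(x,r)$ hits $S$
before leaving $B(x,2r)$ with probability at least $c$. Iterating over dyadic
radii, we find $p_m\to0$ such that Brownian motion started anywhere on
$\{x_1=0\}$ moves a distance $\frac14$ without hitting $S$ with probability at
most $p_m$.

Fix $y=(y_1,0,\ldots,0)$ with $y_1>0$ so small that Brownian motion from $y$
hits $\{x_1=0\}$ before leaving $(-\frac12,\frac12)^n$ with probability at
least $1-\de/2$. Then \ref{wall-a} holds as soon as $1/m<y_1$ and
$p_m\le\de/2$, which we assume.

Let $Y=(-1,1)^n\setm\Sigma_m$ and $\psi(x)=\prod_{i=2}^n\cos(\pi x_i/2)$. Let
$h_\pm$ be the harmonic function in $Y$ with boundary values $\psi$ on
$F_{\pm1}$ and $0$ elsewhere. Separation of variables shows that $h_\pm$ is a
function of $(x_1,x_2)$ multiplied by $\prod_{i=3}^n\cos(\pi x_i/2)$. By
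symmetry, $h_+=h_-$ on $F_0$. Harnack's inequality along the circles in the
$(x_1,x_2)$-plane with centres $(0,j/m)$ and radius $3/(8m)$ therefore gives
$h_+\le Ch_-$ on $\{x\in Y:\dist(x,\Sigma_m)=1/(8m)\}$. By the maximum
principle,
\begin{equation}\label{eq-hpm}
  h_+\le Ch_-\quad\text{in } \{x\in Y:\dist(x,\Sigma_m)<1/(8m)\}.
\end{equation}
Comparison with the corresponding function in $\{x\in Y:x_1>y_1/2\}$ shows
that $h_+(y)\ge c_y>0$, where $c_y$ is independent of $m$.

Now let $u$ and $v$ be as in \ref{wall-b}, and put $a_\pm=\sup_{F_{\pm1}}u$
and $b_\pm=\sup_{F_{\pm1}}v$. By \eqref{eq-sides},
\[
   b_+\le\sup_{F_0}v\le p_m\max\{b_+,b_-\}.
\]
Hence $b_+\le b_-$, and so $v(y)\le p_mb_-$. Similarly, $a_-\le a_+$. Apply
the boundary Harnack principle in the two boxes
$\{x\in Z_m:|x_1\mp1|<\frac12\}$, comparing with the harmonic function
$e^{\pi\sqrt{n-1}\,x_1/2}\psi(x)$. It shows that on $F_{\pm1}$, $u$ is
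comparable to $a_\pm\psi$ and $v$ to $b_\pm\psi$. Thus
\[
  ca_+h_+\le u\le Ca_+(h_++h_-)\quad\text{and}\quad v\ge cb_-h_-
  \quad\text{in } Y.
\]
It follows that $v/u\ge cb_-/a_+$ in the set in \eqref{eq-hpm}, whereas
$v(y)/u(y)\le Cp_mb_-/(c_ya_+)$. So \ref{wall-b} holds if $m$ is large.
\end{proof}

\section{Attaching a chamber}
\label{sect-chamber}

\begin{deff}
A point $\xi\in\bdy D$ is \emph{smooth} if $\bdy D$ is a $C^\infty$
hypersurface near $\xi$. A Lipschitz domain $D$ is \emph{admissible} if
$B(0,3)\subset D\Subset B(0,4)$ and the smooth points are dense in $\bdy D$.
\end{deff}

\begin{prop}\label{prop-chamber}
Let $D$ be admissible, let $\xi\ne\eta$ be smooth points in the same component
$\Gamma$ of $\bdy D$, and let $0<\eps<1$. For every sufficiently small $r>0$,
there are an admissible domain $D'\supset D$ and a point $y\in D'\setm\cl D$
such that the following hold, where $N=B(\xi,r)\cup B(\eta,r)$, $k=k_D$ and
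$k'=k_{D'}$.
\begin{enumerate}
\item\label{ch-a}
$\bdy D\setm N\subset\bdy D'$ and $0\le g_{D'}-g_D\le\eps$.
\item\label{ch-b}
$\|k'-k\|\le\eps$ on $\cl D\setm(N\cup\cl{2B})$. Moreover, the images under
$k$ of $\cl D\cap\cl{B(\xi,r)}$ and of $\cl D\cap\cl{B(\eta,r)}$ have diameter
at most $\eps$.
\item\label{ch-c}
$\|k'(y)-k(\xi)\|\le\eps$ and
$\PP_y(\|k'(X_{\tau_{D'}})-k(\eta)\|>\eps)\le\eps$.
\item\label{ch-d}
If $n\ge3$ and $\bdy D$ is connected, then $\bdy D'$ is connected and contains
a point $\zeta$ with $\|k'(\zeta)-\frac12(k(\xi)+k(\eta))\|\le\eps$.
\item\label{ch-e}
If $n=2$, then the components of $\bdy D$ other than $\Gamma$ are components
of $\bdy D'$ and do not meet $N$. Each component of $\bdy D'$ which meets
$\Gamma\setm N$ also meets $\Gamma\cap\bdy B(\eta,r)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\de=\eps/(4+4A)$, and write $\xi_+=\xi$, $\xi_-=\eta$, $g=g_D$ and
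$g'=g_{D'}$. Take $r$ so small that the closed balls $\cl{B(\xi_\pm,r)}$ are
disjoint and contained in $B(0,4)\setm\cl{2B}$, that $\bdy D$ is a smooth and
almost flat graph in each of them, and that
\begin{equation}\label{eq-osc}
   \|k-k(\xi_\pm)\|\le\de\quad\text{on }\cl D\cap\cl{B(\xi_\pm,r)}.
\end{equation}
This gives the second part of \ref{ch-b}.

\medskip
\emph{Step~$1$. The domains $D_s$.}
Let $m$ and $y$ be given by Lemma~\ref{lem-wall}. Since $\xi,\eta\in\Gamma$,
they can be joined by a smooth simple arc which is normal to $\bdy D$ at its
endpoints, lies otherwise in $B(0,4)\setm\cl D$, and contains a line segment.
Place a small similar copy of $Z_m$ with its axis along this segment. On this
copy we keep the coordinates and notation of Section~\ref{sect-wall}. To the
centres of the end faces $\{x_1=\pm2\}$, attach two thin smooth tubes which
follow the arc and end in smooth caps touching $\bdy D$ at $\xi_\pm$. We
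obtain a Lipschitz domain $R\Subset B(0,4)$, with a dense set of smooth
boundary points, such that $\cl R\cap\cl D=\{\xi,\eta\}$.

For $s=(s_+,s_-)\in(0,s_0]^2$, where $s_0<r/4$ is small, let
\[
   D_s=D\cup R\cup B(\xi_+,s_+)\cup B(\xi_-,s_-).
\]
The sphere $\bdy B(\xi_\pm,s_\pm)$ meets $\bdy D$ and $\bdy R$ transversally,
and cuts out one cap from $D$ and one from $R$. These caps have disjoint
closures, and so $D_s$ is admissible. We shall take $D'=D_s$ for a suitable
$s$.

The first part of \ref{ch-a} is clear. So is \ref{ch-e}, since for $n=2$ the
set $\Gamma\setm N$ consists of two arcs, each with an endpoint on
$\bdy B(\eta,r)$. If $n\ge3$, then $\bdy R$ is connected, because the rods
reach the sides of the box. In this case $\bdy D_s$ is obtained by removing two
small discs from each of $\bdy D$ and $\bdy R$ and joining the rest by two
spherical bands. Hence $\bdy D_s$ is connected if $\bdy D$ is.

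\medskip
\emph{Step~$2$. Estimates in $D$.}
Let $D'=D_s$ and $W=\bdy D\cap D'$, and let $\nu_z$ be the distribution of
$X_{\tau_D}$ under $\PP_z$. Then
\begin{equation}\label{eq-green}
   G_{D'}(x,z)-G_D(x,z)=\int_W G_{D'}(x,\zeta)\,d\nu_z(\zeta),
   \quad x\in D',\ z\in D,
\end{equation}
and $G_{D'}\le G_{B(0,4)}$. As $\xi$ and $\eta$ are smooth, $\nu_0$ has a
bounded density near them with respect to surface measure. Taking $z=0$ in
\eqref{eq-green} thus shows that $g'-g\to0$ uniformly as $s_0\to0$. So
\ref{ch-a} holds if $s_0$ is small.

Next let $x\in B$. The right-hand side of \eqref{eq-green} is then at most
$C(n)\nu_z(W)$. The boundary Harnack principle in $D\setm\cl B$ and Harnack's
inequality give
\[
  \nu_z(W)\le C\nu_0(W)g(z)\quad\text{for }
  z\in D\setm\bigl(B(\xi,r/2)\cup B(\eta,r/2)\cup2B\bigr),
\]
with $C$ independent of $s$. Since $\nu_0(W)\to0$ as $s_0\to0$, we can fix
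$s_0$ so that for all $s\in(0,s_0]^2$,
\begin{equation}\label{eq-inD}
   g\le g'\le2g\quad\text{and}\quad\|k'-k\|\le\de
   \quad\text{on }\cl D\setm(N\cup\cl{2B}).
\end{equation}
(The second estimate extends to boundary points by continuity.) This
completes the proof of \ref{ch-b}.

\medskip
\emph{Step~$3$. Estimates in the chamber.}
Let
\[
  U=(D\cap N)\cup R\cup B(\xi_+,s_+)\cup B(\xi_-,s_-)
  \quad\text{and}\quad S_\pm=D\cap\bdy B(\xi_\pm,r).
\]
Then $U$ is a domain, regular for the Dirichlet problem, and
$\bdy U\cap D'=S_+\cup S_-$. For $z\in U$, put
\[
  u(z)=\EE_z[g(X_{\tau_U});X_{\tau_U}\in S_+]
  \quad\text{and}\quad
  v(z)=\EE_z[g(X_{\tau_U});X_{\tau_U}\in S_-].
\]
Define $u'$ and $v'$ in the same way with $g'$ in place of $g$. Then
$g'=u'+v'$ in $U$, and $u\le u'\le2u$ and $v\le v'\le2v$ by \eqref{eq-inD}.
For $x\in B$, the function $G_{D'}(x,\cdot\,)$ is harmonic in $U$ and vanishes
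on $\bdy U\setm(S_+\cup S_-)$. Hence
\[
  g'(z)k'(z)=\EE_z[g'(X_{\tau_U})k'(X_{\tau_U});X_{\tau_U}\in S_+\cup S_-].
\]
By \eqref{eq-osc} and \eqref{eq-inD}, $\|k'-k(\xi_\pm)\|\le2\de$ on $S_\pm$,
and therefore
\begin{equation}\label{eq-segment}
  \biggl\|k'-\frac{u'k(\xi)+v'k(\eta)}{u'+v'}\biggr\|\le2\de
  \quad\text{in } U.
\end{equation}

In particular, $k'(\cl U)$ lies within distance $2\de$ of the segment
$[k(\xi),k(\eta)]$. If $n\ge3$, then $\bdy D'\cap\cl U$ is connected and meets
both $\cl S_+$ and $\cl S_-$. Applying the intermediate value theorem to the
orthogonal projection of $k'$ onto the line through $k(\xi)$ and $k(\eta)$, we
find $\zeta\in\bdy D'$ with $k'(\zeta)$ within distance $4\de$ of the midpoint.
This completes the proof of \ref{ch-d}.

\medskip
\emph{Step~$4$. The choice of $s$.}
We claim that $u(y)$ and $v(y)$ depend continuously on $s$. Let $\sigma$ be
the hitting time of $\cl S_+\cup\cl S_-$, which does not depend on $s$. Then
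\[
  u(y)=\EE_y[g(X_\sigma);\,X_\sigma\in S_+,\ \sigma<\tau_{D_s}].
\]
Fix $s$ and consider a path with $X_\sigma\in S_+$, so that
$\sigma\ne\tau_{D_s}$. If $\sigma<\tau_{D_s}$, then the compact set
$X[0,\sigma]$ lies in $D_{\tilde s}$ for all $\tilde s$ near $s$. If
$\tau_{D_s}<\sigma$, then by the exterior cone condition, the path almost
surely leaves $\cl{D_s}$ before time $\sigma$, and hence
$\tau_{D_{\tilde s}}<\sigma$ for all $\tilde s$ near $s$. The claim for $u(y)$
follows by dominated convergence, and $v(y)$ is treated in the same way.

A path in $U$ from $y$ to $S_+$ must visit $B(\xi,s_+)$. As points are polar,
$u(y)\to0$ when $s_+\to0$ and $s_-$ is fixed, while $v(y)$ stays bounded away
from $0$. The roles are reversed when $s_-\to0$. By continuity, we can
therefore choose $s$ so that
\[
   v(y)=\de u(y).
\]

The cross-section $F_0$ separates $S_+$ from $S_-$ in $U$, so
\eqref{eq-sides} holds by the maximum principle. Lemma~\ref{lem-wall} now
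gives $u\le\de v$ near the copy of $\Sigma_m$ in $Z_m$. Thus $u'\le2\de v'$
there, while $v'(y)\le2\de u'(y)$. By \eqref{eq-segment},
\[
  \|k'(y)-k(\xi)\|\le2\de+4A\de\le\eps
  \quad\text{and}\quad
  \|k'-k(\eta)\|\le\eps\ \text{ on }\Sigma_m\cap\bdy Z_m .
\]
Since $\Sigma_m\cap\bdy Z_m\subset\bdy D'$, \ref{ch-c} follows from
Lemma~\ref{lem-wall}\,\ref{wall-a}.
\end{proof}

\section{Domains with irregular Martin boundary}
\label{sect-examples}

Let $\Om_1=B(0,3)$. Given $\Om_j$, we obtain $\Om_{j+1}$ and
$y_j\in\Om_{j+1}\setm\cl\Om_j$ from Proposition~\ref{prop-chamber}, applied with
a number $\eps_j$, points $\xi_j$ and $\eta_j$, and a radius $r_j$, chosen in
this order. Write $N_j=B(\xi_j,r_j)\cup B(\eta_j,r_j)$, $k_j=k_{\Om_j}$ and
$\tau_j=\tau_{\Om_j}$. We always require that $\eps_1\le\frac12$, that
$\eps_{j+1}\le\frac12\eps_j$, and that
\begin{equation}\label{eq-avoid}
  \PP_z(X\text{ visits }N_j\text{ before leaving }B(0,4))\le\eps_j
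  \quad\text{for } z\in\{0,y_1,\ldots,y_{j-1}\}.
\end{equation}
The last condition holds if $r_j$ is small, since these points $z$ lie in
$\Om_j$ and $\{\xi_j,\eta_j\}$ is polar. Finally, let
\[
   \Om=\bigcup_{j=1}^\infty\Om_j\quad\text{and}\quad k=k_\Om,
\]
and let $\mathcal G_j$ be the event that $X$ avoids $\bigcup_{i\ge j}N_i$ until
it leaves $B(0,4)$. The next lemma holds however the points are chosen.

\begin{lem}\label{lem-limit}
The domain $\Om$ is regular for the classical Dirichlet problem, and the
following hold.
\begin{enumerate}
\item\label{lim-a}
For paths starting in $\Om_j$ we have, almost surely on $\mathcal G_j$,
\[
   \tau_\Om=\tau_j\quad\text{and}\quad\|k(X_*)-k_j(X_{\tau_j})\|\le2\eps_j .
\]
\item\label{lim-b}
If $k_j(\xi_j)\to a$ and $k_j(\eta_j)\to b$ along a subsequence, then
$a=k(\xi)$ and $b=k(\eta)$ for some $\xi,\eta\in\Delta$. Along this
subsequence, $y_j\to\xi$ and $\om_{y_j}\to\de_\eta$.
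\end{enumerate}
\end{lem}

\begin{proof}
We have $G_{\Om_j}\nearrow G_\Om$, and $g_{\Om_j}\to g_\Om$ uniformly by
Proposition~\ref{prop-chamber}\,\ref{ch-a}. So $g_\Om$ is continuous on
$\R^n\setm\{0\}$ and vanishes outside $\Om$, which shows that $\Om$ is regular.

Summing the estimates in Proposition~\ref{prop-chamber}\,\ref{ch-b} gives
\begin{equation}\label{eq-stable}
   \|k-k_j\|\le2\eps_j\quad\text{in }
   \Om_j\setm\Bigl(\cl{2B}\cup\bigcup_{i\ge j}N_i\Bigr).
\end{equation}
On $\mathcal G_j$, the point $X_{\tau_j}$ belongs to $\bdy\Om_i$ for all
$i\ge j$, and thus $\tau_\Om=\tau_j$. Using \eqref{eq-stable} along the path
and letting $t\nearrow\tau_j$ proves \ref{lim-a}.

By \eqref{eq-avoid}, $y_j\notin N_i$ for $i>j$, and
$\PP_{y_j}(\mathcal G_{j+1})\ge1-\eps_j$. Combining
Proposition~\ref{prop-chamber}\,\ref{ch-c} with \eqref{eq-stable} and
\ref{lim-a}, both used with index $j+1$, we get
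\[
  \|k(y_j)-k_j(\xi_j)\|\le2\eps_j\quad\text{and}\quad
  \om_{y_j}(\{\zeta:\|k(\zeta)-k_j(\eta_j)\|>2\eps_j\})\le2\eps_j .
\]
As $y_j\notin\Om_j$, the points $y_j$ leave every compact subset of $\Om$.
Since $\Omh$ is compact and $k|_\Delta$ is a homeomorphism onto its image,
\ref{lim-b} follows.
\end{proof}

Fix a countable base for the topology of $L^2(B)$, and a sequence
$(V_j,V_j')$ in which every pair of sets from this base occurs infinitely
often.

\begin{proof}[Proof of Theorem~\ref{thm-space}]
By Proposition~\ref{prop-chamber}\,\ref{ch-d}, each $\bdy\Om_j$ is connected,
so any two distinct smooth points can serve as $\xi_j$ and $\eta_j$. Let
$\eps_j=2^{-j}$ and $\Lambda_j=k_j(\bdy\Om_j)$. If $\Lambda_j$ meets both $V_j$
and $V_j'$, we choose the points so that $k_j(\xi_j)\in V_j$ and
$k_j(\eta_j)\in V_j'$. Otherwise we choose them arbitrarily. Consider the
closed set
\[
   \Lambda=\{a\in L^2(B):\dist(a,\Lambda_j)\to0\text{ as }j\to\infty\}.
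\]
By Proposition~\ref{prop-chamber}\,\ref{ch-a} and~\ref{ch-b}, every point of
$\Lambda_j$ is within distance $2\eps_j$ of $\Lambda_{j+1}$. (For a point of
$\bdy\Om_j\cap N_j$, first move to a point of $\bdy\Om_j$ on the corresponding
sphere.) Hence
\begin{equation}\label{eq-Lambda}
   \dist(a,\Lambda)\le4\eps_j\quad\text{for all }a\in\Lambda_j .
\end{equation}

Let $a,b\in\Lambda$. By our choice of points, there is a subsequence along
which $k_j(\xi_j)\to a$ and $k_j(\eta_j)\to b$. Lemma~\ref{lem-limit} thus
shows that $\Lambda\subset k(\Delta)$, and that the sequence required in the
theorem exists whenever $k(\xi),k(\eta)\in\Lambda$. Moreover,
$\frac12(a+b)\in\Lambda$ by Proposition~\ref{prop-chamber}\,\ref{ch-d} and
\eqref{eq-Lambda}, and so $\Lambda$ is convex.

Let $h$ be a positive harmonic function in $\Om$ with $h(0)=1$. By the Martin
representation in $\Om_j$, $h|_B$ belongs to the closed convex hull of
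$\Lambda_j$. By \eqref{eq-Lambda} and convexity,
$\dist(h|_B,\Lambda)\le4\eps_j$ for all $j$, that is, $h|_B\in\Lambda$. In
particular $k(\Delta)=\Lambda$, which proves the first part of the theorem.

Since $\Om$ carries nonconstant positive harmonic functions, $\Delta$ has more
than one point. The remaining claims follow, because
$Hf(y_j)\to f(\eta)$ and $\eta$ is arbitrary.
\end{proof}

\begin{remark}
The proof shows that in this domain every positive harmonic function $h$ with
$h(0)=1$ is a Martin kernel $K(\,\cdot\,,\xi)$. It also follows that $\om$ has
full support, so the minimal points are dense in $\Delta$.
\end{remark}

In the plane, each chamber cuts a component of the complement in two, and we
can no longer join arbitrary pairs of points. Instead we give each boundary
component a target, which is almost preserved when the component is cut.

\begin{proof}[Proof of Theorem~\ref{thm-plane}\,\ref{plane-a}]
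Each $\bdy\Om_j$ consists of finitely many Jordan curves. Along with $\Om_j$ we
construct a map $\ell_j:\bdy\Om_j\to L^2(B)$ which on each component $\Gamma$
has a constant value belonging to $k_j(\Gamma)$. Choose $\ell_1$ arbitrarily,
and assume that $\Om_j$ and $\ell_j$ are given.

Since $k_j$ is injective on $\bdy\Om_j$, we have $k_j=\ell_j$ at only finitely
many points. We can therefore take $\eps_j$ so small that, in addition to the
earlier requirements,
\begin{equation}\label{eq-far}
  \PP_0(\|k_j(X_{\tau_j})-\ell_j(X_{\tau_j})\|\le8\eps_j)\le2^{-j}.
\end{equation}
If $(k_j,\ell_j)$ takes a value in $V_j\times V_j'$, let $\xi_j$ be a smooth
point where it does so. Otherwise let $\xi_j$ be any smooth point. Let $\Gamma$
be the component containing $\xi_j$, and choose a smooth point
$\eta_j\in\Gamma\setm\{\xi_j\}$ with
\begin{equation}\label{eq-target}
   \|k_j(\eta_j)-\ell_j(\xi_j)\|\le\eps_j .
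\end{equation}

After constructing $\Om_{j+1}$, we let $\ell_{j+1}=k_{j+1}(p)$ on each component
$\Gamma'$ of $\bdy\Om_{j+1}$, where $p\in\Gamma'$ is chosen using
Proposition~\ref{prop-chamber}\,\ref{ch-e}. If $\Gamma'$ is a component of
$\bdy\Om_j$, then $p$ is the point where $k_j=\ell_j$. If $\Gamma'$ meets
$\Gamma\setm N_j$, then $p\in\Gamma\cap\bdy B(\eta_j,r_j)$. In all other cases,
$p$ is arbitrary. By Proposition~\ref{prop-chamber}\,\ref{ch-b} and
\eqref{eq-target},
\begin{equation}\label{eq-label}
   \|\ell_{j+1}-\ell_j\|\le3\eps_j\quad\text{on }\bdy\Om_j\setm N_j .
\end{equation}

Now start Brownian motion at $0$, and let $\zeta=X_{\tau_\Om}$. By
\eqref{eq-avoid}, \eqref{eq-far}, the Borel--Cantelli lemma and
Lemma~\ref{lem-limit}\,\ref{lim-a}, almost surely we have for all large $j$
that $\zeta\in\bdy\Om_j\setm N_j$,
\[
  \|k_j(\zeta)-k(X_*)\|\le2\eps_j\quad\text{and}\quad
  \|k_j(\zeta)-\ell_j(\zeta)\|>8\eps_j .
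\]
By \eqref{eq-label}, $\ell_j(\zeta)$ has a limit $b$, and
$\|\ell_j(\zeta)-b\|\le6\eps_j$ for large $j$. Hence $b\ne k(X_*)$.

As $(k_j(\zeta),\ell_j(\zeta))\to(k(X_*),b)$, the choice of $\xi_j$ and
\eqref{eq-target} yield a subsequence along which $k_j(\xi_j)\to k(X_*)$ and
$k_j(\eta_j)\to b$. By Lemma~\ref{lem-limit}\,\ref{lim-b}, along this
subsequence $y_j\to X_*$, while $\om_{y_j}$ tends to the Dirac measure at a
different point. Thus $X_*$ is almost surely irregular.
\end{proof}

\begin{openprob}
Can the domain in Theorem~\ref{thm-space} be chosen homeomorphic to a ball?
\end{openprob}

\section{Regular points in plane domains}
\label{sect-plane}

\emph{In this section $\Om$ is a bounded domain in the plane, and $E$ is its
complement in the Riemann sphere.}

\medskip

We use Kellogg's theorem, the maximum principle for bounded harmonic functions
with polar exceptional sets, and the fact that boundary points lying in a
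nondegenerate component of $E$ are regular in the classical sense, see
Ransford~\cite[Sections~3.6 and~4.2]{Ransford}. Continuity of conformal maps up
to the boundary is covered by Pommerenke~\cite[Chapter~2]{Pommerenke}.

The points near which $E$ is polar form a polar set. Adding them to $\Om$ gives
a bounded domain with the same Green function, the same Martin
compactification and the same harmonic measures, and each regular point for
the new domain is regular for $\Om$. We may therefore assume that \emph{all
nonempty relatively open subsets of $E$ are nonpolar}.

Fix an exhaustion $\cl{2B}\subset D_1\Subset D_2\Subset\cdots$ of $\Om$ by
smooth domains. A \emph{cell} is a component of the complement of some
$\cl D_i$ which meets $E$. It is a Jordan domain on the sphere, bounded by a
smooth curve in $\Om$. Each component $e$ of $E$ is the intersection of the
decreasing sequence of cells containing it, and we write $y\to e$ if
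$y\in\Om$ eventually lies in each of these cells. The components of $E$ form a
compact metrizable space $\mathcal E$, in which the sets
$\{e:e\subset J\}$, with $J$ a cell, form a base. Let $\Delta(e)$ be the
intersection of the closures in $\Omh$ of $J\cap\Om$, over all cells
$J\supset e$. It is a nonempty compact subset of $\Delta$.

\begin{lem}\label{lem-generic}
For all $e$ in a dense $G_\de$ subset of $\mathcal E$, the following hold.
\begin{enumerate}
\item\label{gen-a}
If an open set $O\subset\Delta$ meets $\Delta(e)$, then it meets $\Delta(e')$
for all $e'$ near $e$.
\item\label{gen-b}
$g(y)\to0$ as $y\to e$.
\end{enumerate}
\end{lem}

\begin{proof}
Part \ref{gen-a} is an instance of a theorem of Fort~\cite{Fort}. For each $O$
in a countable base of $\Delta$, the set
$\{e:\Delta(e)\cap\cl O\ne\varnothing\}$ is closed. Its boundary is thus nowhere
dense, and \ref{gen-a} holds outside the union of these boundaries.

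The function $e\mapsto\limsup_{y\to e}g(y)$ is upper semicontinuous, so
\ref{gen-b} holds on a $G_\de$ set. Every cell meets $\bdy\Om$ in a nonpolar
set, and hence contains a point $\zeta\in\bdy\Om$ which is regular in the
classical sense. The component containing $\zeta$ is either $\{\zeta\}$ or a
nondegenerate continuum, and satisfies \ref{gen-b} in both cases. So this
$G_\de$ set is dense, and Baire's theorem concludes the proof.
\end{proof}

\begin{lem}\label{lem-fibre}
If $\xi\in\Delta(e)$ and $\Om\ni y_j\to\xi$, then $y_j\to e$.
\end{lem}

\begin{proof}
If not, we may assume that all $y_j$ lie outside $\cl J$ for some cell
$J\supset e$. There is also a sequence $y_j'\to\xi$ in $J\cap\Om$. By Harnack's
inequality, $K(\,\cdot\,,y_j)$ and $K(\,\cdot\,,y_j')$ are at most $Cg$ on
$\bdy J$ for large $j$. By the maximum principle, $K(\,\cdot\,,y_j)\le Cg$ in
$J\cap\Om$ and $K(\,\cdot\,,y_j')\le Cg$ in $\Om\setm J$. Hence
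$K(\,\cdot\,,\xi)\le Cg$ in $\Om$, which is impossible since $g$ has no positive
harmonic minorant.
\end{proof}

Planarity enters through the following lemma, which is a variant of Julia's
lemma.

\begin{lem}\label{lem-julia}
Let $J\supset e$ be a cell and $\gamma=\bdy J$. Let $w$ be harmonic in
$\Om\setm\cl{2B}$, with $|w|\le Cg$ for some $C$, and assume that $0$ is a
regular value of $w|_\gamma$. Assume also that $w$ takes negative values in
every cell contained in $J$. Let $T=\{z\in J\cap\Om:w(z)>0\}$, and let $h$ be a
positive harmonic function in $T$. Then for $L\ge1$ and $M=2(1+L)^2$,
\[
  \PP_x\biggl(\sup_{t<\tau_T}\frac{w(X_t)}{h(X_t)}>M\frac{w(x)}{h(x)}\biggr)
  \le\frac{C_0}{L}
\]
for all $x\in T$ sufficiently close to $e$, where $C_0$ is an absolute
constant.
\end{lem}

\begin{proof}
Note that $w$ is bounded in $J\cap\Om$ and tends to $0$ on $\bdy\Om$, outside a
polar set. We first show that the components of $T$ are simply connected. A
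Jordan curve in $T$ bounds a Jordan domain $I\subset J$, and $w\ge0$ in
$I\cap\Om$ by the maximum principle. If $I$ met $E$, then it would contain a
component of $E$, and hence a cell, contrary to the assumption. So
$I\subset\Om$, and $w>0$ in $I$, that is, $I\subset T$.

By the maximum principle, each component of $T$ is adjacent to one of the
finitely many components of $\gamma\cap\{w>0\}$. Thus $T$ has finitely many
components, and it suffices to consider one of them, $T_0$. Let $\phi$ map the
unit disc $\D$ conformally onto $T_0$. Near each point of
$\bdy T_0\cap\gamma$, the set $T_0$ is one side of a simple piecewise smooth
arc. By Carath\'eodory's theorem, $\phi^{-1}$ extends to a homeomorphism from a
neighbourhood of $\bdy T_0\cap\gamma$ in $\cl T_0$ onto a relatively open subset
of $\cl\D$. Let $F\subset\bdy\D$ be the image of the compact set
$\bdy T_0\cap\gamma$. Then there is $d>0$ such that $z_0=\phi^{-1}(x)$ satisfies
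$\dist(z_0,F)\ge d$ for all $x\in T_0$ close to $e$. Moreover, $|z_0|\to1$ as
$x\to e$.

Along almost every Brownian path which leaves $T_0$ outside $\gamma$, the
function $w$ tends to $0$. By conformal invariance, the boundary values of the
bounded harmonic function $w\circ\phi$ therefore vanish almost everywhere
outside $F$. Hence there are positive measures $\mu$ and $\nu$ such that
\[
  w(\phi(z))=\int_F\frac{1-|z|^2}{|\zeta-z|^2}\,d\mu(\zeta)
  \quad\text{and}\quad
  h(\phi(z))=\int_{\bdy\D}\frac{1-|z|^2}{|\zeta-z|^2}\,d\nu(\zeta).
\]
Let $x$ be so close to $e$ that $L(1-|z_0|)\le d/4$, and let $z\in\D$ satisfy
$|z-z_0|\le L(1-|z_0|)$. Then $|\zeta-z|\ge\frac34|\zeta-z_0|$ for $\zeta\in F$,
and $|\zeta-z|\le(1+L)|\zeta-z_0|$ for $\zeta\in\bdy\D$. It follows that
$(w/h)(\phi(z))\le M(w/h)(x)$. Finally, comparison with a half-plane shows that
Brownian motion from $z_0$ moves a distance $L(1-|z_0|)$ before leaving $\D$
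with probability at most $C_0/L$.
\end{proof}

Theorem~\ref{thm-plane}\,\ref{plane-b} is a consequence of
Lemma~\ref{lem-generic} and the following more precise result.

\begin{thm}\label{thm-regular}
Let $e$ be as in Lemma~\ref{lem-generic}, and let $\xi$ be a point at which
$\|k\|$ attains its maximum over $\Delta(e)$. Then $\xi$ is regular.
\end{thm}

\begin{proof}
Using the inner product of $L^2(B)$, put
\[
   \rho(z)=\langle k(\xi),k(\xi)-k(z)\rangle,\quad z\in\Omh\setm\cl{2B}.
\]
Then $\rho$ is bounded and continuous, and $\rho g$ is harmonic in
$\Om\setm\cl{2B}$. By the Cauchy--Schwarz inequality, $\rho\ge0$ on $\Delta(e)$,
with equality only at $\xi$. For every cell $J\supset e$,
Lemma~\ref{lem-generic}\,\ref{gen-b} gives
\begin{equation}\label{eq-stay}
  \PP_y(X\text{ hits }\bdy J\text{ before time }\tau_\Om)
  \le\frac{g(y)}{\min_{\bdy J}g}\to0\quad\text{as }y\to e .
\end{equation}
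By Lemma~\ref{lem-fibre}, every weak cluster point of $\om_y$, as $y\to\xi$, is
thus carried by $\Delta(e)$. Let $\beta=\max_{\Delta(e)}\rho$. If $\beta=0$, we
are done. Otherwise it suffices to show that
\begin{equation}\label{eq-goal}
   \lim_{y\to\xi}\om_y(\{\rho>\de\})=0\quad\text{for }0<\de<\beta/4 .
\end{equation}

Fix such a $\de$ and $L\ge1$, and let $M=2(1+L)^2$, $\kappa=\de/M$ and
$\eps=\kappa/(5M)$. By Lemma~\ref{lem-generic}\,\ref{gen-a}, there is a cell
$J\supset e$ such that $\rho>-\eps$ in $J\cap\Om$, and such that for every
$e'\subset J$, the set $\Delta(e')$ meets both $\{\rho<\eps/2\}$ and
$\{\rho>3\beta/4\}$. By Sard's theorem, we can choose regular values
$a\in(\eps/2,\eps)$ and $b\in(\beta/2,3\beta/4)$ of $\rho|_{\bdy J}$. Let
\[
   T=\{z\in J\cap\Om:\rho(z)>a\}\quad\text{and}\quad
   T'=\{z\in J\cap\Om:\rho(z)<b\}.
\]
Lemma~\ref{lem-julia} applies in $T$ with $w=(\rho-a)g$ and $h=g$, and in $T'$
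with $w=(b-\rho)g$ and $h=(\rho+\eps)g$.

Start Brownian motion at a point $x$ with $\rho(x)=\kappa$. If $x$ is close
enough to $e$, then by these two applications and \eqref{eq-stay}, with
probability at least $1-3C_0/L$ the path does not hit $\bdy J$ before time
$\tau_\Om$ and satisfies
\begin{alignat}{2}
  \rho(X_t)&\le a+M(\kappa-a)\le\de&\quad&\text{for }t<\tau_T,\label{eq-up}\\
  \frac{b-\rho(X_t)}{\rho(X_t)+\eps}&\le\frac{Mb}{\kappa}
    &&\text{for }t<\tau_{T'}.\label{eq-down}
\end{alignat}
Suppose that such a path leaves $T\cap T'$ before time $\tau_\Om$. At the exit
point, $\rho$ must equal $a$ or $b$. The value $b$ is excluded by
\eqref{eq-up}, and the value $a$ by \eqref{eq-down}, since
\[
   \frac{b-a}{a+\eps}\ge\frac{b}{4\eps}>\frac{Mb}{\kappa}.
\]
So the path stays in $T\cap T'$ until time $\tau_\Om$, and $\rho(X_*)\le\de$ by
\eqref{eq-up}. We have thus found a cell $J'\supset e$ such that
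\[
  \om_x(\{\rho>\de\})\le\frac{3C_0}{L}
  \quad\text{for all }x\in J'\cap\Om\text{ with }\rho(x)=\kappa .
\]

If $y$ is close to $\xi$, then $y\in J'$ and $\rho(y)<\kappa$. A path from $y$
with $\rho(X_*)>\de$ must then either hit $\bdy J'$ or pass through a point $x$
as above. By \eqref{eq-stay} and the strong Markov property,
$\limsup_{y\to\xi}\om_y(\{\rho>\de\})\le3C_0/L$. Letting $L\to\infty$ proves
\eqref{eq-goal}.
\end{proof}

\section{An almost everywhere regular compactification}
\label{sect-repair}

We return to arbitrary $n\ge2$. For a family $Q$ of bounded continuous
functions on $\Om$, the \emph{$Q$-compactification} of
Constantinescu--Cornea~\cite{CC} is the compactification to which the functions
in $Q$ extend continuously, and on whose boundary they separate points. It
projects continuously onto the $Q'$-compactification if $Q'\subset Q$, and it
is metrizable if $Q$ is countable. For proofs, see
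Bj\"orn--Bj\"orn--Sj\"odin~\cite[Section~2]{BBS}.

For $\xi\in\Delta_1$, let $\PP_y^\xi$ be the law of Brownian motion from $y$
conditioned by $K(\,\cdot\,,\xi)$. Under $\PP^\xi_y$ the path converges to
$\xi$ at its lifetime, and $\PP_y=\int\PP_y^\xi\,d\om_y(\xi)$ for paths killed at
time $\tau_\Om$. Whether an event which only concerns the end of the path is
$\PP^\xi_y$-almost sure does not depend on $y$. See Doob~\cite{Doob} for these
facts. All limits along paths are taken at the lifetime.

Let $\mathcal A$ be the algebra of bounded continuous functions $\varphi$ on
$\Om$ such that for \emph{every} $\xi\in\Delta_1$, $\varphi(X_t)$ converges
$\PP_0^\xi$-almost surely to a constant $\varphi^*(\xi)$. It contains the
restrictions of all functions in $C(\Omh)$. If $D_1\Subset D_2\Subset\cdots$
exhaust $\Om$, then
\[
  \varphi^*(\xi)=\lim_{i\to\infty}
  \EE_0[\varphi(X_{\tau_{D_i}})K(X_{\tau_{D_i}},\xi)],
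\]
so $\varphi^*$ is a Borel function. Put
$H\varphi^*(y)=\int\varphi^*\,d\om_y$. By martingale convergence,
\begin{equation}\label{eq-diff}
   (\varphi-H\varphi^*)(X_t)\to0\quad\PP_y\text{-almost surely.}
\end{equation}

\begin{lem}\label{lem-cutoff}
For $\varphi\in\mathcal A$ and $\de>0$ there is $\chi\in\mathcal A$ such that
$\chi=0$ wherever $|\varphi-H\varphi^*|\ge\de$, and
$\om(\{\chi^*=1\})>1-\de$.
\end{lem}

\begin{proof}
Let $d$ be a metric on $\Omh$ and $\psi=|\varphi-H\varphi^*|$. Almost surely,
\[
  \sup\{d(X_t,X_*):t<\tau_\Om,\ X_t\notin D_i\}\to0\quad\text{as }i\to\infty .
\]
After passing to a subsequence of the exhaustion, we may assume that this
supremum exceeds $2^{-i}$ with $\PP_0$-probability less than $2^{-i}$. Take a
positive continuous function $r$ on $\Om$ which tends to $0$ at the boundary
and satisfies $r\ge2^{-i}$ in $D_{i+1}$ for every $i$. By the Borel--Cantelli
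lemma, almost surely $d(X_t,X_*)\le r(X_t)$ for all $t$ close to $\tau_\Om$.

Together with \eqref{eq-diff}, this shows that for almost every
$\xi\in\Delta_1$, we have $\PP_0^\xi$-almost surely that $\psi(X_t)\to0$ and
that eventually $d(X_t,\xi)\le r(X_t)$. Let $F$ be a compact set of such points
with $\om(F)>1-\de$, and put
\[
  \chi=\Bigl(1-\frac\psi\de\Bigr)_+
  \min\Bigl\{1,\Bigl(2-\frac{d(\,\cdot\,,F)}{r}\Bigr)_+\Bigr\}.
\]
If $\xi\in F$, then $\chi(X_t)\to1$ $\PP_0^\xi$-almost surely. If
$\xi\in\Delta_1\setm F$, then $\chi$ vanishes near $\xi$. Thus
$\chi\in\mathcal A$, and $\chi^*$ is the characteristic function of $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-repair}]
Let $Q_0$ consist of the restrictions to $\Om$ of a countable dense subset of
$C(\Omh)$. Given $Q_i$, let $Q_{i+1}$ be the algebra over the rationals
generated by $1$, $Q_i$ and the functions $\chi_{\varphi,l}$ provided by
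Lemma~\ref{lem-cutoff} for $\varphi\in Q_i$ and $\de=1/l$, $l=1,2,\ldots$\,. Let
$\Om^*$ be the $Q$-compactification for $Q=\bigcup_iQ_i\subset\mathcal A$. It is
metrizable and has a projection $\pi$ onto $\Omh$. By the Stone--Weierstrass
theorem, $Q$ is dense in $C(\Om^*)$.

Let $\xi\in\Delta_1$. As $Q$ is countable, $\PP_y^\xi$-almost every path
converges in $\Om^*$ to the point $\iota(\xi)$ determined by
$\varphi(\iota(\xi))=\varphi^*(\xi)$ for all $\varphi\in Q$. The map $\iota$ is
Borel and $\pi\circ\iota=\mathrm{id}$. So $\iota$ is a Borel isomorphism onto
its image, and \ref{repair-a} follows from the Martin representation.

To prove resolutivity, we check that each $f\in C(\Om^*)$ is harmonizable in
the sense of~\cite{CC}. We have $f|_\Om\in\mathcal A$ and $f^*=f\circ\iota$. For
$\eps>0$, let $p_i(y)$ be the $\PP_y$-probability of hitting the open set
$\{|f-Hf^*|>\eps\}\setm\cl D_i$ before time $\tau_\Om$. Then $p_i$ is
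superharmonic, and $p_i\to0$ pointwise by \eqref{eq-diff}. Outside $\cl D_i$,
\[
   |f-Hf^*|\le\eps+2p_i\sup|f| .
\]
Hence $Hf^*\pm(\eps+2p_i\sup|f|)$ belong to the upper and lower Perron classes
of $f$, respectively. Letting $i\to\infty$ and $\eps\to0$ shows that the Perron
solution is $Hf^*$, and thus that the harmonic measure is the image of $\om_y$
under $\iota$.

Finally, for almost every $\xi$ and every $\varphi\in Q$, there are arbitrarily
large $l$ such that $\chi_{\varphi,l}(\iota(\xi))=1$. For such $l$ we have
$\chi_{\varphi,l}>0$, and hence $|\varphi-H\varphi^*|<1/l$, at all points of
$\Om$ near $\iota(\xi)$. Thus $H\varphi^*(y)\to\varphi(\iota(\xi))$ as
$y\to\iota(\xi)$. Since $Q$ is dense in $C(\Om^*)$, the point $\iota(\xi)$ is
regular, which proves \ref{repair-b}.
\end{proof}

\end{document}
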